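\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{Conjecture}{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\dom}{Dom}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\divg}{div}
\DeclareMathOperator{\im}{Im}

\title[Closed nodal sets of curved layers]
{Closed nodal sets of curved layers at all energies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study which Dirichlet eigenfunctions of the $\eps$-tubular
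neighbourhood of a hypersurface in $\R^d$ have a nodal set that stays
away from the boundary. Krej\v{c}i\v{r}\'{i}k and Tu\v{s}ek showed that
this does not happen for the $n$th eigenfunction if $n\geq2$ is fixed
and $\eps\to0$. For smooth closed hypersurfaces we treat the whole
spectrum of thin layers, and the high energies of layers of any width
below the reach. For every such width, the exceptional eigenfunctions
have density zero, with a power saving, and their eigenvalues lie in one
short explicit window for each transverse mode. For all widths outside a
set of Hausdorff dimension zero, the $m$th window carries exactly one
exceptional eigenfunction when $m$ is large, and its nodal set consists
of $m-1$ copies of the hypersurface. For most small widths this holds
for all $m$, although it fails for some $m$ on a dense set of widths.
For thin unbounded layers of class $C^2$ we prove contact with the
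boundary for all excited bound states simultaneously.
\end{abstract}

\maketitle

\section{Introduction}

In 1967 Payne \cite[Conj.~5]{Payne} conjectured that the second mode of
a planar membrane with fixed edge has no closed nodal line. To formulate
the question in any dimension $d\geq2$, let $\Omega\subset\R^d$ be a
domain and consider
\begin{equation*}
\left\{
\begin{aligned}
 -\Delta u&=\lambda u &&\text{in }\Omega,\\
 u&=0 &&\text{on }\partial\Omega.
\end{aligned}
\right.
\end{equation*}
We write $\lambda_1<\lambda_2\leq\dots$ for the eigenvalues below the
essential spectrum, repeated according to multiplicity, and
$u_1,u_2,\dots$ for any corresponding orthonormal sequence of
eigenfunctions. All eigenfunctions in this paper are real. The
\emph{nodal set} of $u$ is $\mathcal N(u):=\{y\in\Omega: u(y)=0\}$.

\begin{Conjecture}\label{conj}
$\overline{\mathcal N(u_2)}\cap\partial\Omega\neq\emptyset$.
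\end{Conjecture}

The conjecture is false in general. There are multiply connected
counterexamples \cite{HHN,Fournais}, even planar ones with a single hole
\cite{FL}, as well as unbounded ones \cite{FK1} and, for $d\geq3$,
simply connected ones \cite{Kennedy}. For convex planar domains it was
proved by Jerison \cite{Jerison} in the long and thin case and by Melas
\cite{Melas} and Alessandrini \cite{Alessandrini} in general. Recent
preprints establish it for bounded convex domains in all dimensions
\cite{Sun} and for bounded simply connected planar domains \cite{CLZ}.

For thin domains one can also reach higher eigenfunctions. This was done
by Freitas and Krej\v{c}i\v{r}\'{i}k \cite{FK2} for tubes about curves,
by Lampart \cite{Lampart} for fibre bundles over a closed base of
dimension at most three, and by Krej\v{c}i\v{r}\'{i}k and Tu\v{s}ek
\cite{KT} for \emph{curved layers}, which are our subject. Let
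$\Sigma\subset\R^d$ be a connected hypersurface with unit normal field
$\nu$ and principal curvatures $\kappa_1,\dots,\kappa_{d-1}$, and set
\[
 \mathscr L(x,t):=x+t\nu(x),\qquad
 \Omega_\eps:=\operatorname{int}\mathscr L\big(\Sigma\times(-\eps,\eps)\big).
\]
We refer to $\eps$ as the \emph{width}. Let $\varrho$ be the supremum of
the widths for which $\eps\max_j\|\kappa_j\|_\infty<1$ and $\mathscr L$
is injective on $\Sigma\times(-\eps,\eps)$. We always assume
$0<\eps<\varrho$. By \cite[Thm.~1.1]{KT}, if $\Sigma$ is of class $C^l$
with $l>\lfloor3d/2\rfloor+4$ and the curvatures have bounded gradients
and Laplacians, then for each fixed $n\geq2$
\begin{equation}\label{contact}
 \overline{\mathcal N(u_n)}\cap\partial\Omega_\eps\neq\emptyset
\end{equation}
as soon as $\eps\leq\eps_0(\Sigma,n)$. (For unbounded $\Sigma$ the
existence of $u_n$ is assumed.)

For a given layer, this concerns finitely many eigenfunctions. Our aim
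is to decide \eqref{contact} for all of them. We call an eigenfunction
$u$, and also its eigenvalue, \emph{exceptional} if
$\overline{\mathcal N(u)}\cap\partial\Omega_\eps=\emptyset$. The ground
state is exceptional, and so are the radial eigenfunctions of a
spherical shell. We show that the latter have counterparts about every
closed hypersurface, with no symmetry, and that typically nothing else
is exceptional.

Put
\[
 E_m:=\Big(\frac{m\pi}2\Big)^2,\qquad k_m:=\frac{m\pi}{2\eps},\qquad
 \mathcal I_m:=\big\{\lambda:|\lambda-k_m^2-\sigma(\eps)|\leq1\big\}
\]
for $m\in\N=\{1,2,\dots\}$, where $\sigma(\eps)$ is the lowest
eigenvalue of the explicit Schr\"odinger operator \eqref{heff} on
$\Sigma$. We say that $m$ is \emph{regular} for the width $\eps$ if
\begin{itemize}
\item $\mathcal I_m$ contains exactly one exceptional eigenvalue, and
this eigenvalue is simple;
\item its eigenfunction $w_m$ has a nowhere vanishing normal derivative
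on $\partial\Omega_\eps$, and $\mathcal N(w_m)$ consists of exactly
$m-1$ disjoint smooth graphs $\{\mathscr L(x,\gamma_l(x)):x\in\Sigma\}$.
\end{itemize}
Let $X_\eps(n)$ be the number of exceptional functions among
$u_1,\dots,u_n$.

\begin{theorem}\label{main}
Let $\Sigma\subset\R^d$, $d\geq2$, be a connected $C^\infty$
hypersurface which is closed, that is, compact and without boundary.
\begin{enumerate}
\item[(i)] For each $\eps_*<\varrho$ there are $\lambda_*$ and $C$ such
that, for all $\eps\leq\eps_*$, every exceptional eigenvalue
$\lambda\geq\lambda_*$ satisfies
\begin{equation}\label{window}
 |\lambda-k_m^2-\sigma(\eps)|\leq C\,\frac{\eps^2}{m^2}
\end{equation}
for some $m\in\N$. There is $\eps_0>0$ such that \eqref{contact} holds
for all $\eps\leq\eps_0$ and all $n\geq2$, unless $\lambda_n$ satisfies
\eqref{window} with some $m\geq2$.
\item[(ii)] For every $\eps\in(0,\varrho)$ and every $\eta>0$,
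\[
 X_\eps(n)=\OO\big(n^{\frac12+\frac1{2d}+\eta}\big)\qquad(n\to\infty).
\]
\item[(iii)] For every $\eps\in(0,\varrho)$ outside a set of Hausdorff
dimension zero, all large $m$ are regular. For such $\eps$, the
multiples of the $w_m$ are the only exceptional eigenfunctions of high
energy, and
\[
 X_\eps(n)=\frac{2\eps}{\pi}\sqrt{\lambda_n}+\OO(1)\asymp n^{1/d}.
\]
\item[(iv)] Let $\mathcal E$ be the set of widths for which some
$m\in\N$ is not regular. The outer measure of $\mathcal E\cap(0,r]$ is
$\OO(r^M)$ as $r\to0$, for every $M$. If
$\eps\in(0,\eps_0]\setminus\mathcal E$, then $w_1=u_1,w_2,w_3,\dots$ is,
up to constant factors, the complete list of exceptional eigenfunctions.
\item[(v)] The set $\mathcal E$ is dense in $(0,\varrho)$.
\end{enumerate}
\end{theorem}

Thus the theorem of \cite{KT} cannot be made uniform in $n$ for any
smooth closed hypersurface, and (iv) identifies the eigenfunctions that
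have to be left out. By (v), some widths must be excluded in (iv). The
first assertion of (i), as well as (ii) and (iii), does not require the
layer to be thin.

The setting of \cite{KT} also includes unbounded hypersurfaces and
hypersurfaces with boundary. For these we use another method, which
needs no derivatives of the curvatures and covers all energies of order
$\eps^{-2}$. The \emph{faces} of the layer are
$\Gamma_\pm:=\mathscr L((\Sigma\setminus\partial\Sigma)\times\{\pm\eps\})$.

\begin{theorem}\label{general}
Let $\Sigma$ be a connected orientable $C^2$ hypersurface with
$\varrho>0$ and with compact, possibly empty, $C^2$ boundary. Assume
that $\Sigma$, with its boundary included, is a closed subset of $\R^d$.
Let $\mathcal C\subset\R$ be compact. There is $\eps_0>0$ such that the
following holds for all $\eps\leq\eps_0$ and all sign-changing
eigenfunctions $u\in L^2(\Omega_\eps)$ with $\eps^2\lambda\in\mathcal C$.
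\begin{enumerate}
\item[(i)] If $\mathcal C$ contains none of $E_2,E_3,E_4,\dots$, then
$\overline{\mathcal N(u)}$ meets both faces. When
$\partial\Sigma=\emptyset$, one can take
$\eps_0=c(d,\mathcal C)\varrho$.
\item[(ii)] If $\partial\Sigma\neq\emptyset$ and $\mathcal C$ contains
none of $E_3,E_5,E_7,\dots$, then $\overline{\mathcal N(u)}$ meets
$\partial\Omega_\eps$.
\end{enumerate}
In particular, if $\Sigma$ is unbounded, a single $\eps_0$ ensures
\eqref{contact} for all eigenfunctions $u_n$, $n\geq2$, below the
essential spectrum, even if there are infinitely many.
\end{theorem}

None of the excluded energies can be admitted; see
Remark~\ref{rem:sharp}. Some questions are left open. We do not know
whether the exponent in Theorem~\ref{main}(ii) can be lowered to $1/d$
for every width, nor whether Conjecture~\ref{conj} holds for all
$\eps<\varrho$. For hypersurfaces that are not closed, we have no result
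when $\eps^2\lambda\to\infty$. Non-compact boundaries, which \cite{KT}
allows, are not considered here.

The paper is organised as follows. Section~\ref{sec:pre} introduces the
operators and the a priori estimates. In Section~\ref{sec:loc} we
construct WKB waves that cross the layer and have constant phase on each
face. Testing an exceptional eigenfunction against them leads to parts
(i) and (ii) of Theorem~\ref{main}. The same waves give quasimodes with
closed nodal sets. A quasimode need not be close to any eigenfunction
\cite{Arnold}, and ours are surrounded by many eigenvalues belonging to
lower transverse modes. In Section~\ref{sec:res} we show that, as $\eps$
varies, these eigenvalues pass the quasi-eigenvalue with positive speed,
so that resonances are rare. Parts (iii)--(v) are deduced in
Section~\ref{sec:nodal}. Section~\ref{sec:general} contains the proof of
Theorem~\ref{general}, which is independent of the other sections.

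Two of these ideas have well-known precedents. Integral identities
combined with the sign of the normal derivative have long been used for
Conjecture~\ref{conj}, for instance by Lin \cite{Lin}. Varying a
parameter to keep eigenvalues from clustering at a quasi-eigenvalue is
an idea of Hassell \cite{Hassell}, developed further by Colin de
Verdi\`ere \cite{CdV} and by Gomes and Hassell \cite{GH}. Hillairet and
Judge \cite{HJ} compare speeds of eigenvalues in thin domains. These
arguments do not give what we need, namely a single eigenfunction that
is $C^1$-close to the quasimode up to the boundary.

\section{Preliminaries}\label{sec:pre}

In Sections \ref{sec:pre}--\ref{sec:nodal}, $\Sigma$ is as in
Theorem~\ref{main}, $\eps_*<\varrho$ is fixed and $\eps\in(0,\eps_*]$.
The positive constants $c$, $C$ and the meaning of ``large'' may depend
on $\Sigma$, $\eps_*$ and on auxiliary exponents. Unless we say
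otherwise, they do not depend on $\eps$, $m$ or the eigenfunction. Norms
without a subscript are $L^2$-norms.

\subsection{The Laplacian in normal coordinates}
Let $g$ be the induced metric of $\Sigma$, $\dd x$ its volume element
and $L=-\dd\nu$ the Weingarten map. The Jacobian of $\mathscr L$ is
$J=\det(1-tL)$. As in \cite{KRT,KT}, the unitary map
$u\mapsto\psi:=J^{1/2}\,u\circ\mathscr L$ turns the Dirichlet Laplacian
into
\[
 H=-\partial_t^2+A(t),\qquad
 A(t):=-\divg_g(1-tL)^{-2}\nabla_{\!g}+V(\cdot,t),
\]
acting in $L^2(\Sigma\times(-\eps,\eps),\dd x\,\dd t)$ with Dirichlet
conditions. The potential
\[
 V:=J^{-1/2}\big(\partial_t^2+\divg_g(1-tL)^{-2}\nabla_{\!g}\big)J^{1/2}
\]
is smooth on $\Sigma\times(-\varrho,\varrho)$ and independent of $\eps$.
We also write $H$ for the differential expression.

\subsection{The effective Hamiltonian at finite width}
For $|\eps|<\varrho$ define
\begin{equation}\label{heff}
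 h_\eps:=\frac12\int_{-1}^1A(\eps s)\,\dd s
 =-\divg_g(1-\eps^2L^2)^{-1}\nabla_{\!g}
 +\frac12\int_{-1}^1V(\cdot,\eps s)\,\dd s .
\end{equation}
At $\eps=0$ this is the effective Hamiltonian
$-\Delta_g-\frac12\sum\kappa_j^2+\frac14(\sum\kappa_j)^2$ of
\cite{KRT,KT}. The $h_\eps$ form a smooth family of self-adjoint
elliptic operators on the closed connected manifold $\Sigma$. The lowest
eigenvalue $\sigma=\sigma(\eps)$ is therefore simple, with a normalised
eigenfunction $\phi=\phi_\eps>0$. Both depend smoothly on $\eps$, and so
does the inverse of $h_\eps-\sigma$ on $\phi^\perp$. In particular
$c\leq\phi\leq C$.

\subsection{Boundary data of eigenfunctions}
Let $k\geq1$, $k\eps\geq1$ and $0\leq\lambda\leq2k^2$. If $v$ is smooth
on $\Sigma\times[-\eps,\eps]$ and vanishes for $t=\pm\eps$, then
\begin{equation}\label{elliptic}
 \|v\|_{C^{l+1}}\leq C_l\,k^{l+1}
 \big(k^{d/2}\|v\|+\|(H-\lambda)v\|_{C^{l}}\big),\qquad l\geq0.
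\end{equation}
Indeed, magnify local coordinates by the factor $k$. The slab then has
thickness at least $2$, and $k^{-2}(H-\lambda)$ is uniformly elliptic
with coefficients bounded in every $C^l$. So \eqref{elliptic} follows
from the local interior and boundary $L^p$-estimates \cite[Ch.~9]{GT}
and the Sobolev embedding.

For an eigenfunction $\psi$ with eigenvalue $\lambda$ we put
$\omega_\pm:=\partial_t\psi(\cdot,\pm\eps)$ and regard
$\omega=(\omega_+,\omega_-)$ as a function on two copies of $\Sigma$.
For every smooth $w$, Green's formula gives
\begin{equation}\label{green}
 \int\psi\,(H-\lambda)w\,\dd x\,\dd t
 =\int_\Sigma\big(\omega_+\,w(\cdot,\eps)
 -\omega_-\,w(\cdot,-\eps)\big)\,\dd x .
\end{equation}

\begin{lemma}\label{lem:apriori}
Let $\|\psi\|=1$, let $\lambda$ be large and let
$\lambda/2\leq k^2\leq2\lambda$, $k>0$. Then $k\eps\geq1$ and
\[
 \|\psi\|_{C^{l+1}}+\|\omega\|_{C^l}\leq C_l\,k^{l+1+d/2},\qquad
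 \|\omega\|\geq ck,\qquad \|\omega\|_{L^1}\geq ck^{-d}.
\]
If $\psi$ is exceptional, neither $\omega_+$ nor $\omega_-$ changes
sign.
\end{lemma}

\begin{proof}
Since $A(t)\geq-C$, we have $\lambda\geq E_1\eps^{-2}-C$. As $E_1>2$,
this gives $\lambda\eps^2\geq2$ for large $\lambda$. Hence $k\eps\geq1$,
and the upper bounds follow from \eqref{elliptic}. Rellich's identity
\cite{Rellich} states that
\[
 2\lambda=\int_{\partial\Omega_\eps}(y\cdot\mathbf n)\,
 |\partial_{\mathbf n}u|^2\,\dd S(y),
\]
where $\mathbf n$ is the outer normal. The right-hand side is at most
$C\|\omega\|^2$, so $\|\omega\|\geq ck$. The $L^1$-bound follows from
$\|\omega\|^2\leq\|\omega\|_{L^1}\|\omega\|_{L^\infty}$. Finally, an
exceptional eigenfunction has no zeros in a thin collar of either face,
and such a collar is connected.
\end{proof}

\section{Location of exceptional eigenvalues}\label{sec:loc}

\subsection{Travelling waves}
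We look for approximate solutions $\ee^{\ii kt}a(x,t)$ whose amplitude
is real and positive on both faces. No relation between $k$ and $\eps$
is imposed.

\begin{lemma}\label{lem:wkb}
There are real smooth functions $a_j(x,t,\eps)$ on
$\Sigma\times(-\varrho,\varrho)^2$ and $\mu_j(\eps)$ on
$(-\varrho,\varrho)$, $j\geq0$, such that $a_0=\phi_\eps$,
$\mu_0=\sigma$,
\begin{equation}\label{transport}
 \partial_ta_{j+1}=F_j:=Ha_j-\sum_{l=0}^j\mu_l\,a_{j-l},
\end{equation}
and, for odd $j$, $\mu_j=0$ and $a_j(x,\pm\eps,\eps)=0$.
\end{lemma}

\begin{proof}
Write $\overline F:=\frac12\int_{-1}^1F(x,\eps s,\eps)\,\dd s$. Suppose
that $j$ is even, that all functions of index at most $j$ have been
found, and that $\overline{F_j}=0$. This holds for $j=0$, because
$\overline{F_0}=(h_\eps-\sigma)\phi$. Set $\mu_{j+1}:=0$ and
\[
 a_{j+1}:=\int_{-\eps}^tF_j\,\dd t',\qquad
 a_{j+2}:=f(x,\eps)+\int_0^tF_{j+1}\,\dd t'.
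\]
Then $a_{j+1}$ vanishes at $t=\pm\eps$. Moreover,
$\overline{F_{j+2}}=(h_\eps-\sigma)f-\mu_{j+2}\phi+b$, where the smooth
function $b(x,\eps)$ involves neither $f$ nor $\mu_{j+2}$. The choice
$\mu_{j+2}:=\langle\phi,b\rangle$ and
$f:=(h_\eps-\sigma)^{-1}(\mu_{j+2}\phi-b)$ gives
$\overline{F_{j+2}}=0$.
\end{proof}

Fix an integer $N\geq d+4$. For large $k$ put
\[
 a:=\sum_{j=0}^N\frac{a_j}{(2\ii k)^j},\qquad
 \mu:=\sum_{j=0}^N\frac{\mu_j}{(2\ii k)^j},\qquad
 \Lambda(k):=k^2+\mu,\qquad W_k:=\ee^{\ii kt}a .
\]
Then $\mu$ is real, $\mu=\sigma+\OO(k^{-2})$, and $a=\phi+\OO(k^{-1})$
in $C^1$. The functions $a(\cdot,\pm\eps)$ are real and bounded below by
$c$. We have
$(H-\Lambda(k))W_k=\ee^{\ii kt}(-2\ii k\,\partial_ta+Ha-\mu a)$, and by
\eqref{transport} the terms of order $k^{-j}$ with $j<N$ cancel. Thus
\begin{equation}\label{remainder}
 (H-\Lambda(k))W_k=k^{-N}\ee^{\ii kt}R_N,
\end{equation}
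where $R_N$ is a polynomial in $1/k$ with coefficients smooth in
$(x,t,\eps)$.

\subsection{The quantisation condition}
Let $\psi$ be a normalised exceptional eigenfunction with a large
eigenvalue $\lambda$. For $w=W_k$, the right-hand side of \eqref{green}
equals
\[
 Z:=\ee^{\ii k\eps}P_+-\ee^{-\ii k\eps}P_-,\qquad
 P_\pm:=\int_\Sigma\omega_\pm\,a(\cdot,\pm\eps)\,\dd x\in\R .
\]
Note that $\im(\ee^{\pm\ii k\eps}Z)=P_\pm\sin2k\eps$. Since $\omega_\pm$
do not change sign, $|P_+|+|P_-|\geq c\|\omega\|_{L^1}$. Therefore, for
all large $k$,
\begin{equation}\label{key}
 |\sin2k\eps|\,\|\omega\|_{L^1}
 \leq C\,|\Lambda(k)-\lambda|\,|\langle\psi,W_k\rangle|+Ck^{-N}.
\end{equation}

By the intermediate value theorem we may choose a large $k$ with
$\Lambda(k)=\lambda$. Then \eqref{key} and Lemma~\ref{lem:apriori} give
$|\sin2k\eps|\leq Ck^{d-N}$. As $k\eps\geq1$, there is $m\in\N$ with
\[
 |k-k_m|\leq C\eps^{-1}k^{d-N}\leq Ck^{d+1-N}.
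\]
Since $|\Lambda'(k)|\leq3k$ for large $k$, we have proved the following.

\begin{proposition}\label{prop:window}
For every $N\geq d+4$, each large exceptional eigenvalue $\lambda$
satisfies $|\lambda-\Lambda(k_m)|\leq Ck_m^{d+2-N}$ for some $m\in\N$.
\end{proposition}

The integer $m$ is unique and $\lambda$ lies in no $\mathcal I_{m'}$
with $m'\neq m$, because $|k_{m'}^2-k_m^2|\geq k_1k_m\geq ck_m$.

\begin{proof}[Proof of Theorem \ref{main}(i)]
Proposition~\ref{prop:window} implies \eqref{window}. For small $\eps$
we have $\lambda_1\geq E_1\eps^{-2}-C\geq\lambda_*$, so \eqref{window}
applies to every exceptional eigenvalue. For $n\geq2$ the value $m=1$ is
ruled out by Theorem~\ref{general}(i) with $\mathcal C=[0,2E_1]$.
\end{proof}

\subsection{The number of exceptional eigenfunctions}
In this subsection $\eps$ is fixed and the constants may depend on it.
Let $m$ be large, $k:=k_m$, and let $\psi$ be a normalised exceptional
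eigenfunction with $\lambda\in\mathcal I_m$. The next lemma rests on the
fact that $\omega$ is spread evenly at all scales above $k^{-1/2}$.

\begin{lemma}\label{lem:spread}
For every $\eta>0$ we have
$\|\omega\|_{L^\infty}\leq Ck^{(d-1)/2+\eta}\|\omega\|_{L^1}$.
\end{lemma}

\begin{proof}
It suffices to estimate $\omega_+$, since we may reverse the normal. Fix
$\theta\in(0,1/4)$ and $p\in(1,2)$, and take $N$ so large that
$2\theta N\geq2+3d/2$.

By \eqref{window}, $\beta:=\lambda-k^2=\sigma+\OO(k^{-2})$. For real
$f\in C^\infty(\Sigma)$ define
\[
 b_0:=f,\quad b_{j+1}:=\int_{-\eps}^t(H-\beta)b_j\,\dd t',\quad
 w:=\im\Big(\ee^{\ii k(t+\eps)}\sum_{j=0}^N\frac{b_j}{(2\ii k)^j}\Big).
\]
Each $b_j(\cdot,t)$ is obtained from $f$ by a differential operator of
order at most $2j$, with coefficients smooth in $(x,t)$ and polynomial
in $\beta$. We have $w(\cdot,-\eps)=0$ and
$|(H-\lambda)w|\leq k^{-N}|(H-\beta)b_N|$. Since $2k\eps=m\pi$ and
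$b_1(\cdot,\eps)=2\eps(h_\eps-\beta)f$,
\begin{gather*}
 w(\cdot,\eps)=(-1)^{m+1}\frac\eps k\,\big((h_\eps-\sigma)f+Df\big),\\
 D:=\sigma-\beta+\sum_{j=3}^Nk^{1-j}D_j .
\end{gather*}
Here $D_j$ has order at most $2j$ and uniformly smooth coefficients.
From \eqref{green} and Lemma~\ref{lem:apriori} we get
\begin{equation}\label{weakeq}
 \Big|\int_\Sigma\omega_+\big((h_\eps-\sigma)f+Df\big)\Big|
 \leq Ck^{2+d/2-N}\|f\|_{W^{2N+2,p}} .
\end{equation}

Set $\ell:=k^{-1/2+\theta}$ and
$[\zeta]_l:=\max_{0\leq j\leq l}\ell^j\|\zeta\|_{W^{j,p}(\Sigma)}$.
Given a real $\zeta\in C^\infty(\Sigma)$, let
\[
 f:=(h_\eps-\sigma)^{-1}\big(\zeta-\langle\phi,\zeta\rangle\phi\big),
 \qquad S\zeta:=Df .
\]
Elliptic regularity gives
$\|f\|_{W^{j+2,p}}\leq C_j\|\zeta\|_{W^{j,p}}$. Hence
\[
 [k^{1-j}D_jf]_l\leq C_l\,(k\ell^2)^{1-j}[\zeta]_{l+2N},
 \qquad\text{and so}\qquad
 [S\zeta]_l\leq C_l\,k^{-4\theta}[\zeta]_{l+2N}.
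\]
By the choice of $N$, the right-hand side of \eqref{weakeq} is at most
$Ck^{-d}[\zeta]_{2N}$. Since $k^{-d}\leq C\|\omega\|_{L^1}$, it follows
that
\[
 \Big|\int_\Sigma\omega_+\zeta\Big|
 \leq\Big|\int_\Sigma\omega_+\,S\zeta\Big|
 +C\|\omega\|_{L^1}[\zeta]_{2N}.
\]
We apply this inequality $N$ times. The term that remains is at most
$C\|\omega\|_{L^\infty}k^{-4\theta N}[\zeta]_{2N^2}
\leq Ck^{-d}[\zeta]_{2N^2}$. Thus
$|\int\omega_+\zeta|\leq C\|\omega\|_{L^1}[\zeta]_{2N^2}$. Let
$\zeta\geq0$ be a bump function at scale $\ell$ equal to $1$ on the
geodesic ball $B(x,\ell)$. As $\omega_+$ does not change sign,
\[
 \int_{B(x,\ell)}|\omega_+|\leq C\ell^{(d-1)/p}\|\omega\|_{L^1}
 \qquad\text{for all }x\in\Sigma .
\]

Finally put $\ell_1:=k^{-1-\theta}<\ell$. Taylor's formula and the
equivalence of norms on polynomials of degree less than $l$ yield
\[
 |\omega_+(x)|\leq C_l\Big(\ell_1^{1-d}\int_{B(x,\ell_1)}|\omega_+|
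 +\ell_1^{\,l}\,\|\omega\|_{C^l}\Big).
\]
For $l$ large the last term is at most
$Ck^{-d}\leq C\|\omega\|_{L^1}$, by Lemma~\ref{lem:apriori}. So
$|\omega_+|\leq Ck^{\gamma}\|\omega\|_{L^1}$ with
$\gamma=(d-1)\big(1+\theta-(\frac12-\theta)/p\big)$. This exponent tends
to $(d-1)/2$ as $\theta\to0$ and $p\to1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Apply \eqref{key} at the frequency $k':=k+\pi/(4\eps)$, for which
$|\sin2k'\eps|=1$ and $|\Lambda(k')-\lambda|\leq Ck$. The error term can
be absorbed in the left-hand side, so
$\|\omega\|_{L^1}\leq Ck|\langle\psi,W_{k'}\rangle|$. By Lemmas
\ref{lem:apriori} and \ref{lem:spread},
\[
 ck^2\leq\|\omega\|_{L^\infty}\|\omega\|_{L^1}
 \leq Ck^{2+(d-1)/2+\eta}\,|\langle\psi,W_{k'}\rangle|^2 .
\]
The function $W_{k'}$ does not depend on $\psi$ and has bounded norm. By
Bessel's inequality, an orthonormal family of exceptional eigenfunctions
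with eigenvalues in $\mathcal I_m$ has at most $Cm^{(d-1)/2+\eta}$
members. It remains to sum over $m\leq C\sqrt{\lambda_n}\leq Cn^{1/d}$.
\end{proof}

\section{Scarcity of resonances}\label{sec:res}

We now fix $m$ and vary the width. Let $M\geq d+7$ be an integer and
$N:=2M$. For $m\in\N$ and $r\in(0,\eps_*]$ set
\[
 K:=m/r,\qquad\delta:=K^{-M},
\]
and let $\eps$ range over $[r/2,r]$. We assume that $K$ is large. This
covers both high modes in a fixed layer and all modes in a thin one.
Note that $k:=k_m$ lies between $K$ and $\pi K$, and that
$\eps^{-1}\leq2K$.

\subsection{The rescaled operator}
Substitute $t=\eps s$ with $s\in I:=(-1,1)$, and consider in
$L^2(\Sigma\times I)$ the operator
\[
 T:=\eps^2\big(H-\Lambda(k_m)\big)
 =-\partial_s^2-E_m+\eps^2\big(A(\eps s)-\mu\big).
\]
This is a smooth family of self-adjoint operators on the fixed domain
$\mathcal H^2\cap\mathcal H^1_0$. The functions
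$\chi_l(s):=\sin\big(l\pi(s+1)/2\big)$ form an orthonormal basis of
$L^2(I)$ with $-\chi_l''=E_l\chi_l$. Our quasimode is
\[
 q:=\im\big(\ee^{\ii k\eps}W_k\big)
 =\im\big(\ee^{\ii m\pi(s+1)/2}a(x,\eps s)\big)=\phi\chi_m+\OO(K^{-1}).
\]
It lies in $\dom T$, because $a$ is real for $s=\pm1$.

A dot denotes the derivative in $\eps$ at fixed $m$, $x$ and $s$. The
oscillating factor in $q$ does not depend on $\eps$, and
$1/k=2\eps/(m\pi)$. Together with \eqref{remainder}, this gives
\begin{equation}\label{quasi}
 |\dot\mu|+\|\dot q\|\leq C,\qquad
 \|Tq\|\leq C\eps^2\delta^2,\qquad
 \|\dot Tq+T\dot q\|\leq C\delta^2 .
\end{equation}
The derivative of $\eps^2(1-\eps sL)^{-2}$ is
$2\eps(1-\eps sL)^{-3}$, which is positive definite for \emph{every}
$\eps<\varrho$. The derivative of $\eps^2(V(x,\eps s)-\mu)$ is
$\OO(\eps)$. Write $\|v\|_*:=\|\nabla_{\!g}v\|+\|v\|$. For
$v,w\in\dom T$ we obtain
\begin{gather}
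 \langle v,\dot Tv\rangle
 \geq\eps\big(c\|\nabla_{\!g}v\|^2-C\|v\|^2\big),\label{monotone}\\
 |\langle v,\dot Tw\rangle|\leq C\|v\|_*\|w\|_*,\qquad
 \|v\|_*\leq CK\big(\|Tv\|+\|v\|\big).\label{forms}
\end{gather}
The last bound comes from
$\eps^{-2}\langle v,Tv\rangle\geq c\|\nabla_{\!g}v\|^2-CK^2\|v\|^2$.

\subsection{Speed of eigenvalues}
Let $\Pi$ be the spectral projection of $T$ for $[-2\delta,2\delta]$ and
let $\mathcal V$ be its range.

\begin{lemma}\label{lem:rigid}
Let $R>0$. If $K$ is large enough, depending on $R$, then every
$v\in\mathcal V$ orthogonal to $q$ satisfies
$\|\nabla_{\!g}v\|\geq R\|v\|$.
\end{lemma}

\begin{proof}
Otherwise there is a sequence of parameters with $K\to\infty$ and
$\eps\to\eps_\infty\in[0,\eps_*]$, and of unit vectors $v\in\mathcal V$
with $v\perp q$ and $\|\nabla_{\!g}v\|\leq R$. Along it,
$\eps^{-2}\|Tv\|\leq8K^2\delta\to0$. Write $v=f\chi_m+v^\perp$ with
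$f:=\int_Iv\chi_m\,\dd s$. The function
\[
 (-\partial_s^2-E_m)v^\perp=Tv-\eps^2\big(A(\eps s)-\mu\big)v
\]
is $\OO(\eps^2)$ in $L^2(I;\mathcal H^{-1}(\Sigma))$. Since
$|E_l-E_m|\geq m$ for $l\neq m$, the norm of $v^\perp$ in this space is
$\OO(\eps^2/m)=\OO(1/K)$. As $v$ is bounded in
$L^2(I;\mathcal H^1(\Sigma))$, we get
$\|v^\perp\|^2=\langle v^\perp,v\rangle\to0$. The functions $f$ are
bounded in $\mathcal H^1(\Sigma)$. Hence a subsequence converges in
$L^2(\Sigma)$ to a unit vector $f_\infty$, which is orthogonal to
$\phi_{\eps_\infty}$.

For $\zeta\in C^\infty(\Sigma)$ we have
\[
 \eps^{-2}\langle Tv,\zeta\chi_m\rangle
 =\int_I\chi_m(s)^2\,\big\langle f,(A(\eps s)-\mu)\zeta\big\rangle
 \,\dd s+o(1),
\]
and the left-hand side tends to zero. Insert
$\chi_m^2=\frac12-\frac12\cos(m\pi(s+1))$. One integration by parts
shows that the cosine contributes $\OO(\eps/m)=\OO(1/K)$. In the limit,
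$\langle f_\infty,(h_{\eps_\infty}-\sigma(\eps_\infty))\zeta\rangle=0$
for all $\zeta$. This contradicts the simplicity of
$\sigma(\eps_\infty)$.
\end{proof}

\begin{lemma}\label{lem:speed}
Let $K$ be large and $e:=\Pi q/\|\Pi q\|$. Every unit vector
$v\in\mathcal V$ satisfies
\[
 \langle v,\dot Tv\rangle
 \geq\eps\big(1-\langle v,e\rangle^2\big)-CK^2\delta .
\]
\end{lemma}

\begin{proof}
Let $w\in\mathcal V$. By \eqref{quasi},
\[
 |\langle w,\dot Tq\rangle|
 \leq|\langle Tw,\dot q\rangle|+C\delta^2\|w\|\leq C\delta\|w\| .
\]
The vector $q':=q-\Pi q$ satisfies
$2\delta\|q'\|\leq\|Tq'\|\leq\|Tq\|\leq C\delta^2$. So
$\|\Pi q\|\geq1/2$, and \eqref{forms} gives
$|\langle w,\dot Tq'\rangle|\leq CK^2\delta\|w\|$. Consequently
\begin{equation}\label{almostkernel}
 |\langle w,\dot Te\rangle|\leq CK^2\delta\|w\|
 \qquad\text{for all }w\in\mathcal V .
\end{equation}
The vector $v':=v-\langle v,e\rangle e$ lies in $\mathcal V$ and is
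orthogonal to $q$. Lemma~\ref{lem:rigid}, with a fixed large $R$, and
\eqref{monotone} show that $\langle v',\dot Tv'\rangle\geq\eps\|v'\|^2$.
The other terms in $\langle v,\dot Tv\rangle$ are controlled by
\eqref{almostkernel}.
\end{proof}

\subsection{The set of resonant widths}
Let $\tau_1\leq\tau_2\leq\dots$ be the eigenvalues of $T$, with
orthonormal eigenvectors $v_j$. Let $n_\delta(\eps)$ be the number of
$j$ with $|\tau_j|\leq\delta$, and define $n_{\delta/2}$ in the same
way. By \eqref{quasi}, some eigenvalue satisfies
\begin{equation}\label{oneeig}
 |\tau_j|\leq C\eps^2\delta^2,
\end{equation}
so $n_\delta\geq n_{\delta/2}\geq1$. We call
$\mathcal R:=\{\eps\in[r/2,r]:n_{\delta/2}(\eps)\geq2\}$ the set of
\emph{resonant} widths.

\begin{proposition}\label{prop:cover}
For large $K$, the set $\mathcal R$ can be covered by at most
$CK^{d+5}$ intervals of length $K^{-M}$.
\end{proposition}

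\begin{proof}
The eigenvalues $\tau_j\leq2\delta$ correspond to Dirichlet eigenvalues
of $\Omega_\eps$ below $CK^2$. All our layers lie in one cube, so by
domain monotonicity there are at most $CK^d$ of them.

Choose $G\in C^\infty(\R)$ vanishing on $[2\delta,\infty)$, such that
$0\leq G'\leq1$, $G'=1$ on $[-\delta,\delta]$, and $G'$ is supported in
$[-2\delta,2\delta]$. Then $\Phi(\eps):=\sum_jG(\tau_j)$ satisfies
$|\Phi|\leq CK^d\delta$. Locally in $\eps$, a Riesz projection reduces
the relevant part of $T$ to a smooth family of symmetric matrices. By
first-order perturbation theory \cite[Ch.~II]{Kato}, $\Phi$ is therefore
of class $C^1$ and
\[
 \dot\Phi=\sum_jG'(\tau_j)\,\langle v_j,\dot Tv_j\rangle .
\]
Lemma~\ref{lem:speed} and the inequality
$\sum_j\langle v_j,e\rangle^2\leq1$ give
\[
 \dot\Phi\geq\eps\,(n_\delta-1)-CK^{d+2}\delta .
\]
We integrate over $[r/2,r]$ and use $n_\delta\geq1$ and
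$\eps^{-1}\leq2K$. This yields
\begin{equation}\label{measure}
 \big|\{\eps\in[r/2,r]:n_\delta(\eps)\geq2\}\big|\leq CK^{d+3}\delta .
\end{equation}

The $\tau_j$ are Lipschitz functions of $\eps$, and \eqref{forms} shows
that $|\dot\tau_j|\leq CK^2$ almost everywhere on the set where
$|\tau_j|\leq1$. Hence $n_\delta\geq2$ at all points of $[r/2,r]$ within
distance $\delta_1:=c\,\delta K^{-2}$ of $\mathcal R$. We have
$\delta_1\leq r/4$, since $r\geq1/K$. By \eqref{measure}, a maximal
$2\delta_1$-separated subset of $\mathcal R$ has at most $CK^{d+5}$
points. The intervals of length $4\delta_1\leq\delta$ centred at these
points cover $\mathcal R$.
\end{proof}

\section{Nodal sets of exceptional eigenfunctions}\label{sec:nodal}

\subsection{Non-resonant widths}
We keep the notation of Section~\ref{sec:res}.

\begin{proposition}\label{prop:regular}
If $K$ is large and $\eps\in[r/2,r]\setminus\mathcal R$, then $m$ is
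regular. The graphs forming $\mathcal N(w_m)$ satisfy
\[
 \gamma_l(x)=-\eps+\frac{2l\eps}m+\OO\Big(\frac{\eps^2}{m^2}\Big),
 \qquad l=1,\dots,m-1 .
\]
\end{proposition}

\begin{proof}
The operator $T$ has exactly one eigenvalue in $[-\delta/2,\delta/2]$,
and it is simple. By \eqref{oneeig}, the corresponding eigenvalue
$\lambda$ of $H$ satisfies $|\lambda-\Lambda(k_m)|\leq C\delta^2$, so
$\lambda\in\mathcal I_m$. Let $\psi$ be the orthogonal projection of $q$
onto its eigenspace. Then
$\|\psi-q\|\leq2\delta^{-1}\|Tq\|\leq C\delta$.

Return to the variable $t$, which multiplies $L^2$-norms by
$\sqrt\eps$. By \eqref{remainder}, the function
$(H-\lambda)(\psi-q)=-(H-\lambda)q$ is uniformly $\OO(\delta^2)$. Hence
\eqref{elliptic} gives
$\|\psi-q\|_{C^1}\leq CK^{1+d/2}\delta\leq C/k$. With
$\vartheta:=k(t+\eps)\in[0,m\pi]$ we obtain, uniformly in the closed
layer,
\[
 \psi=\phi\sin\vartheta+\OO(k^{-1}),\qquad
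 k^{-1}\partial_t\psi=\phi\cos\vartheta+\OO(k^{-1}).
\]

Fix $x\in\Sigma$ and recall that $\phi\geq c$. Where
$|\sin\vartheta|\geq1/2$, the function $\psi(x,\cdot)$ has the sign of
$\sin\vartheta$. On each of the $m+1$ intervals where
$|\sin\vartheta|\leq1/2$, its derivative does not vanish. The two outer
intervals therefore contain no zeros other than $t=\pm\eps$. Each of the
$m-1$ inner ones contains exactly one zero, at
$\vartheta=l\pi+\OO(k^{-1})$. These zeros depend smoothly on $x$ by the
implicit function theorem. So $\psi$ is exceptional, its normal
derivative has no zeros, and its nodal set is as claimed.

Let $\lambda'\in\mathcal I_m$ be any exceptional eigenvalue.
Proposition~\ref{prop:window} with $N=2M$ gives
$\eps^2|\lambda'-\Lambda(k_m)|\leq CK^{d+2}\delta^2\leq\delta/2$. Hence
$\lambda'=\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(iii) and (iv)]
Let $\mathcal E_m$ be the set of widths for which $m$ is not regular. It
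does not depend on $M$. By Propositions \ref{prop:cover} and
\ref{prop:regular}, whenever $m/r$ is large, $\mathcal E_m\cap[r/2,r]$
is covered by $C(m/r)^{d+5}$ intervals of length $(m/r)^{-M}$.

Fix $r<\varrho$. The series $\sum_mm^{d+5-\alpha M}$ converges for
$\alpha>(d+6)/M$. So the set of widths in $[r/2,r]$ that belong to
infinitely many $\mathcal E_m$ has Hausdorff dimension at most
$(d+6)/M$. Here $M$ is arbitrarily large, and countably many intervals
$[r/2,r]$ cover $(0,\varrho)$. This proves the first assertion of (iii).
The rest of (iii) follows from (i) and Weyl's law.

If $r$ is small, then $m/r$ is large for all $m\geq1$. The outer measure
of $\mathcal E\cap(0,r]$ is then at most
\[
 C\sum_{j\geq0}\sum_{m\geq1}\Big(\frac{2^{-j}r}{m}\Big)^{M-d-5}
 \leq Cr^{M-d-5}.
\]
For $\eps\leq\eps_0$ with $\eps_0$ small, every exceptional eigenvalue
lies in some $\mathcal I_m$ by (i). This proves (iv).
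\end{proof}

\subsection{Resonances do occur}

\begin{proof}[Proof of Theorem \ref{main}(v)]
Suppose that $[\eps_1,\eps_2]\subset(0,\varrho)$, $\eps_1<\eps_2$, is
disjoint from $\mathcal E$. Let $m$ be large, and let $n(m,\eps)$ be the
index of the eigenvalue of $w_m$. This eigenvalue is simple, and it lies
in the interior of $\mathcal I_m$ by (i). Under a small change of $\eps$
it moves continuously, and its eigenfunction moves continuously in
$C^1(\Sigma\times\overline I)$. The normal derivative therefore stays
free of zeros, so the eigenfunction stays exceptional. By the uniqueness
in the definition of regularity, $n(m,\cdot)$ is locally constant. Hence
$n(m,\eps_1)=n(m,\eps_2)$.

On the other hand, Weyl's law gives
$n(m,\eps_j)\sim c_d\,m^d\eps_j^{-d}|\Omega_{\eps_j}|$ as $m\to\infty$,
with a constant $c_d>0$. This is a contradiction, because
\[
 \eps^{-d}|\Omega_\eps|
 =\int_\Sigma\int_{-1}^1\prod_{j=1}^{d-1}
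 \big(\eps^{-1}-s\kappa_j(x)\big)\,\dd s\,\dd x
\]
is strictly decreasing on $(0,\varrho)$.
\end{proof}

\section{Unbounded hypersurfaces and hypersurfaces with boundary}
\label{sec:general}

We prove parts (i) and (ii) of Theorem~\ref{general} by contradiction.
Take a sequence of counterexamples with widths $\eps_j\to0$ and dilate
by $1/\eps_j$. We get layers $\Omega^j$ of width $1$ about hypersurfaces
$\Sigma_j$, and sign-changing eigenfunctions $U_j$ whose eigenvalues
$\lambda^j$ may be assumed to converge to some $E\in\mathcal C$. In case
(i) we orient $\Sigma_j$ so that $\overline{\mathcal N(U_j)}$ misses the
face $\Gamma_-$. In case (ii) it misses the whole boundary. When there
is no boundary, we allow any sequence $\Sigma_j$ with
$\varrho(\Sigma_j)\to\infty$; this gives the stated form of $\eps_0$. We
pass to subsequences without further mention.

\subsection{The blow-up limit}
Let $y_j\in\Sigma_j$ be arbitrary. After rigid motions taking $y_j$ to
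the origin, $\Sigma_j$ converges in $C^1$ on bounded sets to
\[
 \Sigma_\infty=\R^{d-1}\qquad\text{or}\qquad
 \Sigma_\infty=\{z\in\R^{d-1}:z_1\geq-b\},\quad b\geq0 .
\]
If the undilated points stay at a bounded distance from the compact set
$\partial\Sigma$, this follows from compactness. Otherwise the curvature
bound shows that $\Sigma_j$ contains a graph over a tangent disc at
$y_j$ whose radius tends to infinity and whose second derivatives tend
to zero. The normal segments of this graph fill a ball about $y_j$ whose
radius also tends to infinity. By the injectivity of $\mathscr L$, this
ball contains no other point of $\Sigma_j$. It follows that $\Omega^j$,
its faces and its lateral boundary converge locally to those of
$\Omega^\infty:=\operatorname{int}\Sigma_\infty\times I$. The intrinsic
distance $\dist_j$ of $\Sigma_j$ converges locally to the Euclidean one.

Extend $U_j$ by zero. Its positive and negative parts $U_j^\pm$ satisfy
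$-\Delta U_j^\pm\leq\lambda^jU_j^\pm$ weakly in $\R^d$. By the local
maximum principle \cite[Thm.~8.17]{GT},
\begin{equation}\label{submean}
 U_j^\pm(p)\leq C\|U_j^\pm\|_{L^2(B(p,1))},\qquad p\in\Omega^j .
\end{equation}
In particular $U_j$ is bounded. Choose $p_j\in\Omega^j$ with
$U_j^-(p_j)\geq\frac12\sup U_j^->0$, and $x_j\in\Sigma_j$ with
$|x_j-p_j|<1$.

Set $\alpha:=1$ if $E=E_1$ and $\alpha:=0$ otherwise. The function
$\mathfrak m_j(y):=\|U_j\|_{L^2(B(y,2))}$ is continuous on $\Sigma_j$
and vanishes at infinity. We take for $y_j$ a maximum point of
\begin{equation}\label{weight}
 y\mapsto\mathfrak m_j(y)\,\ee^{-\alpha\dist_j(x_j,y)}
\end{equation}
and normalise so that $\mathfrak m_j(y_j)=1$. Then
$\mathfrak m_j(y)\leq\ee^{\alpha\dist_j(y_j,y)}$ on $\Sigma_j$. By
Caccioppoli's inequality, $U_j$ is bounded in
$\mathcal H^1_{\mathrm{loc}}(\R^d)$. So it converges in
$L^2_{\mathrm{loc}}$ to some
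$U\in\mathcal H^1_{\mathrm{loc}}(\R^d)$ with $\|U\|_{L^2(B(0,2))}=1$.
The limit vanishes outside $\Omega^\infty$ and solves $-\Delta U=EU$
inside.

If $\Sigma_\infty$ is a half-space, we continue $U|_{\Omega^\infty}$ to
the whole slab by odd reflection. In both cases $U$ is then a smooth
Dirichlet solution in $\R^{d-1}\times\overline I$ with
$|U(z,s)|\leq C\ee^{\alpha|z|}$. Its coefficients
$f_l:=\int_IU\chi_l\,\dd s$, where
$\chi_l(s)=\sin(l\pi(s+1)/2)$, satisfy $\Delta f_l=(E_l-E)f_l$.

Suppose that $E_l>E$. Then $\xi:=\sqrt{E_l-E}>\alpha$. The mean of $f_l$
over the sphere of radius $R$ about $z$ equals $f_l(z)$ times a function
of $R$ that grows like $\ee^{\xi R}$, up to a power of $R$. The growth
bound on $U$ forces $f_l=0$. Thus
\[
 U=\sum_{E_l\leq E}f_l\,\chi_l\neq0 .
\]

Since $\Gamma_-$ is connected, $U_j$ has a constant sign near it. We may
suppose that $U_j$ was chosen from the start so that this sign is
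positive. Then the zero extension of $U_j$ agrees with $U_j^+$ near
$\Gamma_-$. Hence $(\Delta+\lambda^j)U_j\geq0$ as a distribution on
$\R^d\setminus(\partial\Omega^j\setminus\Gamma_-)$. This inequality
passes to the limit, where it says that the inward normal derivative on
the lower face is non-negative:
\begin{equation}\label{sign}
 \omega:=\sum_{E_l\leq E}l\,f_l\geq0\quad\text{on }\Sigma_\infty .
\end{equation}
In case (ii) the whole boundary $\partial\Omega^j$ is connected, so
$U_j$ is positive near $\Gamma_+$ as well. Then also
$\tilde\omega:=\sum_{E_l\leq E}(-1)^{l+1}l\,f_l\geq0$ on
$\Sigma_\infty$.

\subsection{The case $E\neq E_1$}
We use the following fact. A non-negative continuous function of
polynomial growth is zero if its Fourier transform vanishes near the
origin. To see this, test it with $|\hat\zeta|^2$, where
$\zeta\in C_0^\infty\setminus\{0\}$ has small support, and note that
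$|\hat\zeta|^2>0$ almost everywhere.

Here $\alpha=0$, so the $f_l$ are bounded. If $E_l<E$, the Fourier
transform of $f_l$ is supported on a sphere of positive radius. In case
(i) this applies to every term in \eqref{sign}. We apply the fact above
to $\omega$, or to $(z_1+b)\omega$ if $\Sigma_\infty$ is a half-space,
and find $\omega=0$. In case (ii) the sum $\omega+\tilde\omega$ contains
only odd $l$, for which $E_l<E$. It vanishes for the same reason, and
again $\omega=0$.

The $f_l$ are eigenfunctions of $\Delta$ with distinct eigenvalues. So
$\omega=0$ implies that all of them vanish, which contradicts $U\neq0$.

\subsection{The case $E=E_1$}
Now $U=f_1\chi_1$, where $f_1$ is harmonic, non-negative on
$\Sigma_\infty$ and zero on $\partial\Sigma_\infty$. By Liouville's
theorem, $f_1$ is a positive constant or, in the half-space, a positive
multiple of $z_1+b$. Therefore $U>0$ in $\Omega^\infty$ and
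\[
 c_0:=\inf_{z\in\Sigma_\infty}
 \|U\|_{L^2(B(z,2)\cap\Omega^\infty)}>0 .
\]

We claim that $\dist_j(x_j,y_j)$ stays bounded. If not, fix $R$ and let
$z_j$ be the point at distance $R$ from $y_j$ on a shortest path from
$y_j$ to $x_j$. Since $y_j$ maximises \eqref{weight}, we have
$\mathfrak m_j(z_j)\leq\ee^{-R}$. In the limit $c_0\leq\ee^{-R}$, which
is false for large $R$.

Hence the points $p_j$ stay bounded. Since $U_j\to U$ in
$L^2_{\mathrm{loc}}$, $U>0$ in $\Omega^\infty$ and
$\Omega^j\to\Omega^\infty$, the measure of $\{U_j<0\}\cap B(p_j,1)$
tends to zero. Now \eqref{submean} yields
\[
 \tfrac12\sup U_j^-\leq U_j^-(p_j)\leq o(1)\,\sup U_j^- ,
\]
a contradiction. This proves parts (i) and (ii) of
Theorem~\ref{general}.

\subsection{Bound states and sharpness}
For small $\eps$, each point of $\Sigma$ at a fixed positive distance or
more from $\partial\Sigma$ is the centre of a flat cylinder contained in
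$\Omega_\eps$, of radius $\eps^{2/3}$ and half-height
$\eps-C\eps^{4/3}$. The lowest eigenvalue of this cylinder is
$(E_1+o(1))\eps^{-2}$. If $\Sigma$ is unbounded, there are infinitely
many disjoint such cylinders. The essential spectrum then starts below
$2E_1\eps^{-2}$ for small $\eps$. Every $u_n$ with $n\geq2$ changes
sign, so part (i) with $\mathcal C=[0,2E_1]$ gives the last assertion of
Theorem~\ref{general}. \qed

\medskip
For bounded $\Sigma$, finitely many of these cylinders show that
$\eps^2\lambda_n\leq2E_1$ for fixed $n$ and small $\eps$. So the
conclusion of \cite[Thm.~1.1]{KT} holds for all the $C^2$ hypersurfaces
of Theorem~\ref{general}.

\begin{remark}\label{rem:sharp}
By Theorem~\ref{main}(iv), the set $\mathcal C$ in
Theorem~\ref{general}(i) cannot contain a neighbourhood of any $E_m$
with $m\geq2$. For part (ii) we adapt the classical closed nodal line of
the square \cite[Ch.~V]{CH}. Let $m,j\geq3$ be odd, and define $\eps$ by
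$j^2-1=(m^2-1)E_1\eps^{-2}$. On $\Omega_\eps=(0,\pi)\times(-\eps,\eps)$,
with $y:=\pi(t+\eps)/(2\eps)$, the function
\[
 u=\sin x\,\sin y\,
 \Big(\frac{\sin my}{m\sin y}+\frac{\sin jx}{j\sin x}\Big)
\]
is a sign-changing eigenfunction with $\lambda=1+E_m\eps^{-2}$. Each of
the two quotients exceeds $-1$ on $[0,\pi]$ and equals $1$ at both
endpoints. The bracket is therefore positive on $\partial\Omega_\eps$,
and $u$ is exceptional. As $j\to\infty$ we have $\eps\to0$ and
$\eps^2\lambda\to E_m$.
\end{remark}

\begin{thebibliography}{99}
\bibitem{Hassell}
A.~Hassell, \emph{Ergodic billiards that are not quantum unique
ergodic}, with an appendix by the author and L.~Hillairet, Ann. of Math.
(2) \textbf{171} (2010), 605--618.
\end{thebibliography}

\end{document}
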